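\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathbb H^2}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the sets that occur as asymptotic boundaries of translators in $\mathbb H^n\times\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
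\maketitle

\begin{abstract}
We describe the asymptotic boundary of a properly immersed translator in $\Hn\times\R$ with no regularity assumption at infinity. For every $n\ge2$, a set is the vertical asymptotic boundary of such a translator if and only if it is the epigraph of a lower semicontinuous function $\pinf\Hn\to[-\infty,+\infty]$, and each of these sets is realized by an entire graph. For $n=2$, a domain is a complementary component of the horizontal asymptotic boundary of such a translator if and only if it is convex. These results extend a theorem of Pipoli, dos Santos and Tinaglia, who treated surfaces that extend continuously to a family of disjoint curves at infinity. Both the restrictions and the examples rely on an explicit family of barriers and on the maximum principle.
\end{abstract}

\section{Introduction}

A translator is a hypersurface that the mean curvature flow moves rigidly in a fixed direction. In Euclidean space, translators appear as models of type II singularities \cite{HS}. In $\Hn\times\R$, where the direction is that of the factor $\R$, examples invariant under groups of isometries have been studied in \cite{Bu,BL,LP,LRS,LM}; see also \cite{FMS} for other weighted minimal surfaces. It is natural to ask how a translator without symmetries can approach infinity. Its limit points in the cylinder $\pinf\Hn\times\R$ form its vertical asymptotic boundary, and those in the caps $\Hn\times\{\pm\infty\}$ form its horizontal asymptotic boundary.

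Pipoli, dos Santos and Tinaglia \cite[Theorem 1]{PST} studied this question for a complete properly immersed translator $M$ in $\Hi\times\R$. They assumed that $\pinf M$ is a proper family of disjoint curves and that $M\cup\pinf M$ is a continuous surface with boundary. They proved that the vertical components are then upward rays or vertical lines, and that the horizontal components are complete geodesics. To our knowledge, this is the best result available.

We remove both assumptions and show that the resulting conditions are sharp. For $\phi:\pinf\Hn\to[-\infty,+\infty]$, write
\[
\epi\phi=\{(p,t)\in\pinf\Hn\times\R: t\ge\phi(p)\}.
\]

\begin{theorem}\label{main}
Let $M$ be a properly immersed translator in $\Hi\times\R$ with compact, possibly empty, boundary.
\begin{itemize}
\item The vertical asymptotic boundary of $M$ is $\epi\phi$ for a lower semicontinuous function $\phi$. Each of its components with empty interior is a ray $\{p\}\times[T,\infty)$ or a line $\{p\}\times\R$.
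\item In either cap, each component of the complement of the horizontal asymptotic boundary is convex. Each component of the horizontal asymptotic boundary that has empty interior and at most two complementary regions is a complete geodesic.
\end{itemize}
\end{theorem}

For the vertical asymptotic boundary we obtain a complete characterization in all dimensions.

\begin{theorem}\label{mainv}
Let $n\ge2$ and $\Gamma\subset\pinf\Hn\times\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ is the vertical asymptotic boundary of a properly immersed translator in $\Hn\times\R$ with compact, possibly empty, boundary.
\item[(b)] $\Gamma=\epi\phi$ for a lower semicontinuous $\phi:\pinf\Hn\to[-\infty,+\infty]$.
\item[(c)] $\Gamma$ is the vertical asymptotic boundary of an entire translating graph.
\end{enumerate}
\end{theorem}

Thus every family of rays and lines allowed by \cite{PST} does occur. So do a Cantor set of rays and the half-cylinder $\pinf\Hn\times[0,\infty)$. For the horizontal asymptotic boundary, convexity is the only restriction on a complementary component.

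\begin{theorem}\label{mainh}
Let $\Omega^+,\Omega^-\subset\Hi$ be open convex sets. There is a connected, complete, properly embedded translator in $\Hi\times\R$ whose horizontal asymptotic boundary is
\[
[(\Hi\setminus\Omega^+)\times\{+\infty\}]\cup[(\Hi\setminus\Omega^-)\times\{-\infty\}].
\]
\end{theorem}

Theorem~\ref{path} gives more general horizontal boundaries, and Proposition~\ref{viscosity} shows that in every dimension the horizontal boundary is minimal in the viscosity sense. We do not determine which arrangements of several convex components occur in one cap, and we do not prescribe the vertical and horizontal parts simultaneously.

As in \cite{PST}, the method is comparison with barriers. Ours are modelled on the tall rectangles of Hauswirth \cite{Ha} and Sa Earp and Toubiana \cite{ST}, which Coskunuzer \cite{Co} and Kloeckner and Mazzeo \cite{KM} used to construct minimal surfaces in $\Hi\times\R$. The new point is that such barriers exist for translators, provided that height is measured from a parabolic bowl. They allow us to prescribe $u-r/(n-1)$ at infinity for an entire translating graph $u$, where $r$ is the distance to a point (Proposition~\ref{dirichlet}). This should be compared with the work of Casteras, Heinonen, Holopainen and de Lira \cite{CHHL}, who prescribe $u$ itself over manifolds whose curvature tends to $-\infty$ fast enough. We then make infinitely many modifications near infinity, each with a small effect elsewhere, in the spirit of the bridge principle of Mart\'in and White \cite{MW}. Our description of the horizontal boundary uses White's $(m,h)$ sets \cite{Wh}.

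Sections~\ref{comp} and~\ref{MCF} contain notation and standard facts. The barriers are constructed in Section~\ref{barriers}. Section~\ref{vertical} treats the vertical asymptotic boundary and Section~\ref{horizontal} the horizontal one.

\section{Compactification of \texorpdfstring{$\Hn\times\R$}{Hn x R}}\label{comp}

Throughout, $n\ge2$ and
\[
c=\frac1{n-1}\le1.
\]
We use the ball model of $\Hn$, with metric $g$, origin $o$ and $r=d(o,\cdot)$. Thus $\pinf\Hn$ is the unit sphere and $\overline{\Hn}$ is the closed unit ball. The height function of $\Hn\times\R$ is $h$.

As in \cite{PST}, we compactify $\Hn\times\R$ as $\overline{\Hn}\times[-\infty,+\infty]$. For $A\subset\Hn\times\R$, let $\pinf A$ be the set of points at infinity in the closure of $A$. The \textbf{vertical} and the positive and negative \textbf{horizontal asymptotic boundaries} of $A$ are
\[
\pinf^vA=\pinf A\cap[\pinf\Hn\times\R],\qquad \pinf^\pm A=\pinf A\cap[\Hn\times\{\pm\infty\}].
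\]
We regard $\pinf^\pm A$ as closed subsets of $\Hn$.

A \emph{half-space} $P$ is a component of the complement of a totally geodesic hyperplane of $\Hn$. Its limit points in $\pinf\Hn$ form a closed spherical cap $\pinf P$. Let $s_P$ be the signed distance to $\partial P$, positive in $P$. For $p\in\pinf\Hn$ and $t>0$, let $P(p,t)$ be the half-space not containing $o$ whose boundary meets the ray from $o$ to $p$ orthogonally at distance $t$ from $o$. The closures of the sets $P(p,t)$ form a neighborhood basis of $p$ in $\overline{\Hn}$.

By a \emph{Busemann function} we mean a function $B=B_q+\text{const}$, where $q\in\pinf\Hn$ and $B_q(x)=\log\frac{|x-q|^2}{1-|x|^2}$. We have
\begin{equation}\label{Br}
B_q(x)-r(x)=2\log\frac{|x-q|}{1+|x|}\le0,
\end{equation}
with equality if $x=-|x|q$. This difference extends continuously to $\overline{\Hn}\setminus\{q\}$. The functions $B$ and $s=s_P$ have unit gradient, and
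\begin{equation}\label{hess}
\nabla^2B=g-dB^2,\qquad \nabla^2s=\tanh s\,(g-ds^2).
\end{equation}

\section{Translators of the Mean Curvature Flow}\label{MCF}

A hypersurface $M$ of $\Hn\times\R$ is a \emph{translator} if $\vec H=\partial_h^\perp$, where $\vec H$ is the trace of the second fundamental form. Equivalently, $M$ is minimal for Ilmanen's metric $e^{2h/n}\langle\,,\rangle$, see \cite{Il,LM}. A properly immersed translator may be disconnected and may have a boundary $\partial M$. We require only a proper continuous map that is a smooth translating immersion away from $\partial M$. Components of subsets of $M$ are taken in the abstract manifold.

\subsection{Tangency principle}

Let $\cL=\Delta_M+\langle\nabla^Mh,\nabla^M\cdot\rangle$. For a $C^2$ function $F$ on the ambient space, the translator equation gives
\begin{equation}\label{L}
\cL F=\tr_{TM}\nabla^2F+\partial_hF.
\end{equation}
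In particular $\cL h=1$. At an interior local maximum of $F|_M$ we have $\cL F\le0$. Where $\nabla F\ne0$, set $\nu=\nabla F/|\nabla F|$ and
\begin{equation}\label{T}
\cT F=\Delta F-\nabla^2F(\nu,\nu)+\partial_hF=e^{-h}|\nabla F|\dv(e^h\nu).
\end{equation}
At a critical point of $F|_M$ the vector $\nu$ is normal to $M$, so $\cL F=\cT F$. This proves the following.

\begin{lemma}\label{tangency}
The restriction of $F$ to a translator has no interior local maximum at a point where $\nabla F\neq0$ and $\cT F>0$.
\end{lemma}

\subsection{Translating graphs}

The graph of a function $u$ on a domain of $\Hn$ is a translator if and only if
\begin{equation}\label{Q}
Qu:=\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{W^2}=1,\qquad W=\sqrt{1+|\nabla u|^2}.
\end{equation}
We then call $u$ a \emph{solution}. By \eqref{hess}, $cB$ is a solution for every Busemann function $B$. Its graph is the parabolic bowl of \cite{LP,LM}.

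We use the \emph{comparison principle} \cite[Theorem 10.1]{GT} in this form: if $Qv\ge Qu$ in an open set $D$, and $\limsup(v-u)\le0$ at every boundary point of $D$ in $\overline{\Hn}$, then $v\le u$ in $D$. The next lemma is standard, and we include its proof for convenience. The interior estimate follows Korevaar \cite{Ko}.

\begin{lemma}\label{pde}
\begin{enumerate}
\item[(i)] If $D$ is a geodesic ball centered at $o$ and $\varphi\in C^\infty(\partial D)$, there is a solution $u\in C^\infty(\overline D)$ with $u=\varphi$ on $\partial D$.
\item[(ii)] A locally uniformly bounded sequence of solutions, on domains exhausting $\Hn$, has a subsequence converging smoothly on compact sets to an entire solution.
\end{enumerate}
\end{lemma}

\begin{proof}
On a translating graph with upward normal $N$, the function $\Theta=\langle N,\partial_h\rangle=1/W$ satisfies the Jacobi equation
\begin{equation}\label{jacobi}
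\cL\Theta=-(|A|^2+\operatorname{Ric}(N,N))\Theta\le(n-1)\Theta.
\end{equation}

(i) Apply the continuity method to the boundary data $(1-t)cB+t\varphi$. The linearization of $Q$ has no term of order zero. By \cite[Theorem 13.7]{GT} and Schauder theory, it suffices to bound $\|u\|_{C^1}$ in terms of the $C^2$ norm of the boundary data, which we again call $\varphi$.

Comparison with $cB+\text{const}$ bounds $|u|$. Let $\rho$ be the radius of $D$, and extend $\varphi$ to be constant along radii. On $\{\rho/2\le r\le\rho\}$,
\[
Q\big(\varphi+k(r-\rho)\big)=k(n-1)\coth r+O(1)\qquad\text{as }k\to\pm\infty.
\]
So for large $k$ the functions $\varphi\pm k(r-\rho)$ enclose $u$ there, which bounds $|\nabla u|$ on $\partial D$. Finally, $\cL(\log W+nh)\ge1$ by \eqref{jacobi}, so $\log W+nu$ attains its maximum on $\partial D$.

(ii) By interior elliptic estimates, it suffices to bound $W(x_0)$ in terms of $n$ and $m\geq 1$ when $0\le u\le m$ on the closed unit ball about $x_0$. Let
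\[
\zeta=\cosh1-\cosh d(x_0,\cdot)-\frac h{4m},\qquad \eta=e^{K\zeta}-1,\qquad K>0.
\]
On the graph, $\zeta\le1$, $\zeta>1/4$ over $x_0$, $\zeta\le0$ on the boundary, and $\cL\zeta\ge-2n$. Differentiating in the steepest direction of the graph gives
\[
|\nabla^M\zeta|\ge\frac1W\Big(\frac{|\nabla u|}{4m}-\sinh1\Big)\ge\frac1{8m}\qquad\text{where }W\ge20m.
\]
Let $\Lambda>0$ be the maximum of $\eta W$. At a point where it is attained, $\eta-\Lambda\Theta$ has an interior maximum equal to zero. By \eqref{jacobi}, $\cL\eta\le(n-1)\eta$ there, and hence $K^2|\nabla^M\zeta|^2-2nK\le n-1$. For $K=K(m,n)$ large this forces $W<20m$ at that point. Therefore $(e^{K/4}-1)W(x_0)\le20me^K$.
\end{proof}

\section{Barriers}\label{barriers}

Given a half-space $P$, a Busemann function $B$ and $\delta,\ve>0$, set $s=s_P$ and
\[
\tau=h-cB,\qquad L=\frac\pi{2\ve},\qquad \psi(\tau)=-\frac1\ve\log\cos(\ve\tau)\quad\text{for }|\tau|<L.
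\]
Thus $\tau$ is the height above a parabolic bowl. Define
\begin{equation}\label{R}
F=s-\psi(\tau),\qquad R=\{|\tau|<L,\ F>\delta\}\subset P\times\R.
\end{equation}
Since $\psi\to\infty$ as $|\tau|\to L$, the closure $\overline R$ of $R$ in $\Hn\times\R$ lies in $\{|\tau|<L\}$, and $F=\delta$ on $\partial R$.

\begin{lemma}\label{barrier}
For every $\delta>0$ there is $\ve(\delta)>0$ such that, for $\ve=\ve(\delta)$ and all $P$ and $B$, we have $\nabla F\ne0$ and $\cT F>0$ on $\overline R$.
\end{lemma}

\begin{proof}
Let $k=\psi'(\tau)=\tan(\ve\tau)$ and $a=\langle\nabla s,\nabla B\rangle\in[-1,1]$. By \eqref{hess},
\begin{align*}
\nabla F&=\nabla s+kc\nabla B-k\partial_h,\\
\nabla^2F&=\tanh s\,(g-ds^2)+kc\,(g-dB^2)-\ve(1+k^2)\,d\tau^2.
\end{align*}
Put $J=(1+kca)^2+k^2$, so that $|\nabla F|^2=J+k^2c^2(1-a^2)$. Since $1\le(|1+kca|+|k|)^2\le2J$, we have
\begin{equation}\label{J}
1+k^2\le3J.
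\end{equation}
In particular $\nabla F\ne0$.

The traces over $\nu^\perp$ of $g-ds^2$, $g-dB^2$ and $d\tau^2$, multiplied by $|\nabla F|^2$, are respectively
\[
(n-2)|\nabla F|^2+J,\qquad (n-1)|\nabla F|^2-(1-a^2),\qquad 1+c^2(1-a^2).
\]
For the last one we used $|\nabla\tau\wedge\nabla F|=|\nabla\tau\wedge\nabla s|$. As $c(n-1)=1$, the term $\partial_hF=-k$ in \eqref{T} cancels, and
\begin{align}
|\nabla F|^2\,\cT F&=\tanh s\,\big[(n-2)|\nabla F|^2+J\big]-kc(1-a^2)\notag\\
&\qquad-\ve(1+k^2)\big[1+c^2(1-a^2)\big]\notag\\
&\ge J(\tanh s-6\ve)-|k|c(1-a^2).\label{key}
\end{align}
Here we used \eqref{J} and the fact that $s\ge\delta$ on $\overline R$. There are two cases.

Suppose $s\ge2$. With $z=|k|c$ and $b=|a|$,
\[
J\ge(1-zb)^2+z^2=1+z^2(1+b^2)-2zb\ge2z\big(\sqrt{1+b^2}-b\big).
\]
Since $(1-b^2)\sqrt{1+b^2}\le1$ and $(1-b^2)b\le\frac12$, it follows that
\[
z(1-b^2)\le\tfrac12J(1-b^2)\big(\sqrt{1+b^2}+b\big)\le\tfrac34J.
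\]
As $\tanh2>0.9$, the expression \eqref{key} is positive if $\ve\le1/100$.

Suppose $s\le2$. Then $\psi(\tau)\le2$, so $1+k^2=e^{2\ve\psi(\tau)}\le e^{4\ve}$. By \eqref{J}, the expression \eqref{key} is at least
\[
J\big(\tanh\delta-6\ve-3\sqrt{e^{4\ve}-1}\big),
\]
which is positive if $\ve$ is small in terms of $\delta$.
\end{proof}

\begin{definition}
A \emph{barrier over $P$} is a set $R$ as in \eqref{R}, with $\ve=\ve(\delta)$.
\end{definition}

A vertical translate of a barrier is a barrier, because we may add a constant to $B$.

\begin{lemma}\label{escape}
\begin{enumerate}
\item[(i)] Every point $(x,t)\in P\times\R$ lies in a barrier over $P$ on which $h-cr$ is bounded.
\item[(ii)] If $M$ is a properly immersed translator and $R$ is a barrier disjoint from $\partial M$, then every component of $M\cap R$ is unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $0<\delta<s_P(x)$ and $B=B_q+\text{const}$, with $q\notin\pinf P$ and $cB(x)=t$. Then $(x,t)\in R$, and $B-r$ is bounded on $P$ by \eqref{Br}.

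For (ii), a bounded component would have compact closure in $M$, with $F=\delta$ on its frontier. Then $F|_M$ would have an interior local maximum in $R$, contradicting Lemmas~\ref{tangency} and~\ref{barrier}.
\end{proof}

For graphs, the barriers give the following estimate.

\begin{lemma}\label{trap}
There is a decreasing function $\omega:[1,\infty)\to(0,\infty)$, tending to $0$ at infinity, with the following property. Let $P$ be a half-space, $B$ a Busemann function and $u$ a solution on a closed geodesic ball $\overline D$. For either choice of sign, if $\pm(u-cB)\le0$ on $P\cap\partial D$, then
\[
\pm(u-cB)\le\omega(s_P)\qquad\text{on }D\cap\{s_P\ge1\}.
\]
The conclusion also holds for $D=\Hn$, if $\limsup\pm(u-cB)\le0$ along every divergent sequence in $P$.
\end{lemma}

\begin{proof}
Take $\delta=1$. Define $G(s)\in[0,L)$ by $\psi(G(s))=s-1$, and let $\omega=L-G$. The barrier \eqref{R} is then $\{s>1,\ |\tau|<G(s)\}$. It is symmetric in $\tau$, so it suffices to treat the sign $+$.

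Suppose that $u(x)-cB(x)>\omega(s(x))$ at a point $x\in D$ with $s(x)>1$. Let $\lambda=\max\{L,u(x)-cB(x)\}$, and let $R$ be the barrier defined by $\tau=h-cB-\lambda$. At $(x,u(x))$ we have $-G(s(x))<\tau\le0$, so this point lies in $R$. Since $\lambda\ge L$, we have $h>cB$ on $R$, so $R$ misses the boundary of the graph. The graph is compact, which contradicts Lemma~\ref{escape}(ii). Points with $s=1$ are covered by continuity.

For entire $u$, apply this on large balls with $cB\pm\eta$ in place of $cB$, and let $\eta\to0$.
\end{proof}

We also need a subsolution on the region between two hyperplanes.

\begin{lemma}\label{two}
Let $s_1,s_2$ be the signed distance functions of two half-spaces, and let $B$ be a Busemann function. For $C>0$ set
\[
\alpha=\frac1{7(1+2C)},\qquad \Phi=Ce^{-\alpha(s_1-1)}+Ce^{-\alpha(s_2-1)}.
\]
Then $Q(cB-\Phi)\ge1$ on $\{s_1>1,\ s_2>1\}$.
\end{lemma}

\begin{proof}
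Let $v=cB-\Phi$. We have $|\nabla\Phi|\le\alpha\Phi\le2C\alpha\le1$, so $W^2=1+|\nabla v|^2\le5$. Hence $Qv=\tr(\mathsf a\nabla^2v)$, where $\mathsf a=I-W^{-2}\nabla v\otimes\nabla v$ has eigenvalues in $[\frac15,1]$. By \eqref{hess} and $\tanh1>\frac57$,
\begin{align*}
\tr(\mathsf a\,c\nabla^2B)&=1-cW^{-2}\nabla^2B(\nabla\Phi,\nabla\Phi)\ge1-\alpha^2\Phi^2,\\
-\tr(\mathsf a\nabla^2\Phi)&\ge\Phi\big(\tfrac\alpha7-\alpha^2\big).
\end{align*}
Adding these gives $Qv\ge1+\alpha\Phi(\frac17-\alpha-2C\alpha)=1$.
\end{proof}

\section{The vertical asymptotic boundary}\label{vertical}

In this section we prove Theorem~\ref{mainv} and the first part of Theorem~\ref{main}. We begin with the restrictions, which are local.

\begin{theorem}\label{up}
Let $M$ be a properly immersed translator in $\Hn\times\R$, and let $P$ be a half-space such that $\partial M\cap[P\times\R]=\emptyset$.
\begin{enumerate}
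\item[(i)] If $M$ meets $P\times\{t\}$, then it meets $P\times\{t'\}$ for every $t'>t$, and $\pinf M$ meets $\pinf P\times\{+\infty\}$.
\item[(ii)] If $p$ is an interior point of $\pinf P$, $t\in[-\infty,+\infty)$ and $(p,t)\in\pinf M$, then $\{p\}\times[t,+\infty]\subset\pinf M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{escape}, a point of $M\cap[P\times\{t\}]$ lies in an unbounded connected subset of $M\cap[P\times\R]$ on which $h-cr$ is bounded. Along a divergent sequence in this subset, both $r$ and $h$ tend to $+\infty$. Both assertions follow.

(ii) Let $t<t'<\infty$. For all large $j$ we have $P(p,j)\subset P$, and $M$ has a point over $P(p,j)$ at height less than $t'$. By (i), $M$ meets $P(p,j)\times\{t'\}$. Hence $(p,t')\in\pinf M$. The case $t'=+\infty$ follows because $\pinf M$ is closed.
\end{proof}

If $\partial M=\emptyset$, part (i) shows that $M$ misses $P\times\R$ as soon as $\pinf M$ misses $\pinf P\times\{+\infty\}$. So in \cite[Proposition 12]{PST} only the hypothesis on the upper corner is needed.

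\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem~\ref{mainv} and of the first part of Theorem~\ref{main}]
Let
\[
\phi(p)=\inf\{t\in\R:(p,t)\in\pinf^vM\},\qquad\inf\emptyset=+\infty.
\]
Since $\partial M$ is compact, Theorem~\ref{up}(ii) applies at every $p$. As $\pinf^vM$ is closed, it equals $\epi\phi$, and $\phi$ is lower semicontinuous.

Now let $n=2$ and let $\gamma$ be a component of $\epi\phi$. It is closed and invariant under upward translations. If it projects to a single point of $\pinf\Hi$, it is a ray or a line. Otherwise its projection contains an arc. This arc is covered by the closed sets $\{p:(p,j)\in\gamma\}$, $j\in\mathbb N$. By Baire's theorem one of them contains an arc $I$. Then $I\times[j,\infty)\subset\gamma$, so $\gamma$ has nonempty interior.
\end{proof}

We turn to the construction of examples. The first step is a Dirichlet problem at infinity.

\begin{proposition}\label{dirichlet}
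For every continuous $f:\pinf\Hn\to\R$ there is a unique entire solution $u_f$ such that $u_f-cr$ extends continuously to $\overline{\Hn}$ with boundary values $f$. Moreover,
\begin{equation}\label{mono}
u_f\ge cr+\min f,\qquad u_f-u_{\tilde f}\le\max(f-\tilde f).
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness and the second inequality follow from the comparison principle. Choose smooth functions $f_j\to f$ uniformly. By Lemma~\ref{pde}(i) there are solutions $u_j$ on $D_j=\{r<j\}$ with $u_j(x)=cj+f_j(x/|x|)$ on $\partial D_j$. By \eqref{Br} and comparison, $u_j\ge cB_q+\min f_j$ for every $q$. Taking the supremum over $q$ gives $u_j\ge cr+\min f_j$.

Fix $p\in\pinf\Hn$ and $\eta>0$, and let $B=B_{-p}+f(p)/c$. By \eqref{Br}, there is $t$ such that
\[
|cB-cr-f(p)|\le\eta\quad\text{and}\quad|f(x/|x|)-f(p)|\le\eta\qquad\text{on }P(p,t).
\]
For large $j$ it follows that $|u_j-cB|\le3\eta$ on $P(p,t)\cap\partial D_j$. Choose $\ell\geq1$ with $\omega(\ell)\le\eta$. Lemma~\ref{trap} gives, for large $j$,
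\begin{equation}\label{near}
|u_j-cr-f(p)|\le5\eta\qquad\text{on }D_j\cap P(p,t+\ell).
\end{equation}

Finitely many of the half-spaces in \eqref{near}, with $\eta=1$, cover a set $\{r\ge r_0\}$. Hence $u_j\le cr+\max f+5$ on $D_j\cap\{r\ge r_0\}$ for large $j$. Comparison with constants then bounds $u_j$ from above on $\{r\le r_0\}$. By Lemma~\ref{pde}(ii), a subsequence converges to an entire solution $u_f\ge cr+\min f$. By \eqref{near}, it has the required boundary values.
\end{proof}

The next lemma lowers $u_f$ to an exactly prescribed height near one point at infinity, while barely changing it elsewhere.

\begin{lemma}\label{dip}
Let $u=u_f$, let $\eta>0$ and $T\in\R$, and let $V=P(p,t_0)$ be a half-space on which $u\ge T$. Then there is a continuous $\tilde f$ such that $w=u_{\tilde f}$ satisfies
\[
w\le u\ \text{ on }\Hn,\qquad w\ge u-3\eta\ \text{ on }\Hn\setminus V,\qquad \inf_Vw=T.
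\]
\end{lemma}

\begin{proof}
Write $P_t=P(p,t)$ and let $B=B_{-p}+f(p)/c$. By \eqref{Br} and \eqref{mono}, $u\ge cB-\osc f$ on $\Hn$. Also $u-cB\to0$ at $p$, so we can fix $t_1\ge t_0$ with
\begin{equation}\label{close}
|u-cB|\le\eta\qquad\text{on }P_{t_1}.
\end{equation}
Let $C=\osc f+\omega(1)$, and let $\alpha$ be as in Lemma~\ref{two}. Choose $\ell>1$ with $2Ce^{-\alpha(\ell-1)}\le\eta$, and put $t_2=t_1+\ell$ and $t_3=t_1+2\ell$. Let $\chi:\pinf\Hn\to[0,1]$ be continuous, zero outside $\pinf P_{t_3}$ and equal to $1$ on $\pinf P_{t_3+1}$. For $\lambda\ge0$ set $w_\lambda=u_{f-\lambda\chi}$. By \eqref{mono}, $w_\lambda\le u$ and $|w_\lambda-w_\mu|\le|\lambda-\mu|$.

\begin{claim}
For every $\lambda\ge0$, we have $w_\lambda\ge u-3\eta$ on $\Hn\setminus P_{t_2}$.
\end{claim}

\begin{proof}
Let $s_1=s_{P_{t_1}}$ and $s_2=-s_{P_{t_3}}$. Along divergent sequences in the half-space $\{s_2>0\}$ we have $w_\lambda-u\to0$. Since $u\ge cB-\osc f$, Lemma~\ref{trap} gives
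\[
w_\lambda\ge cB-C\qquad\text{on }\{s_2\ge1\}.
\]
Let $U=\{s_1>1,\ s_2>1\}$ and $v=cB-\eta-\Phi$, with $\Phi$ as in Lemma~\ref{two}. On $\partial U$ we have $\Phi\ge C$, so $v\le w_\lambda$. Along divergent sequences in $U$ we have $\limsup(v-w_\lambda)\le0$, by \eqref{close}. By Lemma~\ref{two} and comparison, $v\le w_\lambda$ in $U$.

On $\partial P_{t_2}$ we have $s_1,s_2\ge\ell$, so $w_\lambda\ge cB-2\eta\ge u-3\eta$ there. The claim follows by comparing $u-3\eta$ with $w_\lambda$ in $\Hn\setminus\overline{P_{t_2}}$.
\end{proof}

Along divergent sequences in $P_{t_3+1}$ we have $w_\lambda-u\to-\lambda$. So \eqref{close} and Lemma~\ref{trap} give
\[
w_\lambda\le cB+\eta-\lambda+\omega(1)\qquad\text{on }P_{t_3+2}.
\]
The function $\lambda\mapsto\inf_Vw_\lambda$ therefore tends to $-\infty$. It is continuous and is at least $T$ at $\lambda=0$, so it takes the value $T$. Since $P_{t_2}\subset V$, this proves the lemma.
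\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainv}]
We have shown that (a) implies (b), and (c) clearly implies (a). Assume (b). If $\Gamma=\emptyset$, take the graph of any $u_f$. Otherwise choose a sequence $(p_j,T_j)\in\Gamma$, $j\ge1$, in which each point of a countable dense subset of $\Gamma$ appears infinitely often.

We define entire solutions $v_j$, each of the form $u_f$, starting with any such $v_0$. Since $v_{j-1}\to+\infty$ at infinity, there is a half-space $V_j=P(p_j,t_j)$, within Euclidean distance $1/j$ of $p_j$, on which $v_{j-1}\ge T_j$. Lemma~\ref{dip} gives $v_j$ with
\[
v_j\le v_{j-1},\qquad v_j\ge v_{j-1}-2^{-j}\ \text{ outside }V_j,\qquad\inf_{V_j}v_j=T_j.
\]
A compact set meets only finitely many $V_j$. So the decreasing sequence $(v_j)$ is locally uniformly bounded, and by Lemma~\ref{pde}(ii) its limit $u$ is an entire solution. Let $M$ be the graph of $u$.

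We first show that $\Gamma\subset\pinf^vM$. Choose $x_j\in V_j$ with $u(x_j)\le v_j(x_j)\le T_j+1/j$. Given $(p,T)\in\Gamma$, pass to a subsequence along which $(p_j,T_j)\to(p,T)$ and $u(x_j)$ has a limit $T'\in[-\infty,T]$. Then $(p,T')\in\pinf M$, so $(p,T)\in\pinf M$ by Theorem~\ref{up}(ii).

For the reverse inclusion, let $j(x)$ be the last index $j$ with $x\in V_j$, or $0$ if there is none. Then
\begin{equation}\label{last}
u(x)\ge v_{j(x)}(x)-2^{-j(x)}.
\end{equation}
Suppose that $y_i\to p\in\pinf\Hn$ and $u(y_i)\to T\in\R$, and put $j_i=j(y_i)$. Each $v_j$ tends to $+\infty$ at infinity, so \eqref{last} forces $j_i\to\infty$. Hence $p_{j_i}\to p$. By \eqref{last} again, $u(y_i)+2^{-j_i}\ge T_{j_i}\ge\phi(p_{j_i})$ for large $i$. Lower semicontinuity gives $T\ge\phi(p)$, that is, $(p,T)\in\Gamma$.
\end{proof}

\section{The horizontal asymptotic boundary}\label{horizontal}

In this section we prove the second part of Theorem~\ref{main}, and then Theorem~\ref{mainh}. In the terminology of White \cite{Wh}, the following proposition says that $\pinf^\pm M$ is an $(n-1,0)$ set away from $\pinf^\pm(\partial M)$.

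\begin{proposition}\label{viscosity}
Let $M$ be a properly immersed translator in $\Hn\times\R$, let $Z=\pinf^\pm M$, and let $x_0\in Z\setminus\pinf^\pm(\partial M)$. Suppose that $f$ is $C^2$ near $x_0$ and that $f|_Z$ has a local maximum at $x_0$. Then the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $\nabla^2f(x_0)$ satisfy
\[
\lambda_1+\dots+\lambda_{n-1}\le0.
\]
\end{proposition}

\begin{proof}
We treat $\pinf^+M$. The proof for $\pinf^-M$ is the same, with $(-\infty,T]$ in place of $[T,\infty)$.

Suppose that the sum is positive. Subtracting $f(x_0)+d(x_0,\cdot)^4$, we may assume that $f(x_0)=0$ and that the maximum is strict. Choose a closed ball $\overline D$ about $x_0$, disjoint from $\pinf^+(\partial M)$, and $\kappa,\mu\in(0,1)$ such that
\[
f\le1\ \text{ and }\ \lambda_1+\dots+\lambda_{n-1}\ge\kappa\ \text{ on }\overline D,\qquad f<-\mu\ \text{ on }Z\cap\partial D.
\]
By compactness, there is $T$ such that $\overline D\times[T,\infty)$ misses $\partial M$ and $f<-\mu$ on $M\cap[\partial D\times[T,\infty)]$. Since $\lambda_n>0$ on $\overline D$, at points of $M$ over $\overline D$ with unit normal $N$ we have
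\[
\cL f=\Delta f-\nabla^2f(N,N)\ge\Delta f-\lambda_n\ge\kappa.
\]

Fix $\ve>0$ with $2\ve^2+4\ve<\kappa$. Take $(x_j,t_j)\in M$ converging to $(x_0,+\infty)$, and let $F_j=f-\ve^2(h-t_j)^2$. On the set
\[
K_j=M\cap[\overline D\times\R]\cap\{F_j\ge-\mu\}
\]
we have $\ve|h-t_j|\le2$, so $K_j$ is compact. For large $j$ it contains $(x_j,t_j)$ and lies above height $T$. It therefore misses $\partial M$ and $\partial D\times\R$. A maximum point of $F_j$ on $K_j$ is thus an interior local maximum on $M$. But at this point
\[
\cL F_j=\cL f-2\ve^2|\nabla^Mh|^2-2\ve^2(h-t_j)\ge\kappa-2\ve^2-4\ve>0,
\]
a contradiction.
\end{proof}

In particular, if $Z$ is a $C^2$ hypersurface near $x_0$, then it is minimal there. To see this, take $f=\pm d+Kd^2$, where $d$ is the signed distance to $Z$ and $K$ is large.

From now on $n=2$, so $c=1$. If $s$ is the signed distance to a geodesic, then $\nabla^2\sinh s=(\sinh s)\,g$ by \eqref{hess}. Proposition~\ref{viscosity} therefore shows that
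\begin{equation}\label{star}
s|_Z\text{ has no positive local maximum outside }\pinf^\pm(\partial M).
\end{equation}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Here $\pinf^\pm(\partial M)=\emptyset$. Let $Y$ be either $Z=\pinf^\pm M$ or a component of $Z$. We show that every component $\Omega$ of $\Hi\setminus Y$ is convex.

Suppose not. Take two points of $\Omega$ whose segment leaves $\Omega$, and join them by a polygonal path in $\Omega$ with as few sides as possible. Its first three vertices $x_1,x_2,x_3$ are not collinear, and $[x_1,x_3]$ meets $Y$. Prolong $[x_2,x_1]$ and $[x_2,x_3]$ slightly beyond $x_1$ and $x_3$. This gives a closed triangle $\triangle$ with two sides in $\Omega$ and a point $y\in Y$ in its interior.

The component of $y$ in $Z\cap\triangle$ lies in $Y$, so it misses these two sides. In a compact Hausdorff space, a component is the intersection of the open and closed sets containing it. Hence there is an open and closed subset $K$ of $Z\cap\triangle$ that contains $y$ and misses the two sides. Let $s$ be the signed distance to the geodesic containing the third side, with $s(y)>0$. The maximum of $s$ on $K$ is positive, so it is attained in the interior of $\triangle$. It is then a local maximum of $s|_Z$, contradicting \eqref{star}.

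Now let $Y$ be a component of $Z$ with empty interior and at most two complementary regions. These regions are open and convex, and their union is dense. A dense open convex set is all of $\Hi$, so there are exactly two regions. They are separated by a complete geodesic, and by density they are its two sides. Thus $Y$ is this geodesic.
\end{proof}

The local statement \eqref{star} also gives \cite[Theorem 2]{PST} without its continuity hypothesis.

\begin{corollary}\label{arc}
Let $M$ be a properly immersed translator in $\Hi\times\R$ and let $\beta\subset\pinf^\pm M$ be a compact simple arc. Suppose that $\beta$ minus its endpoints is open in $\pinf^\pm M$ and disjoint from $\pinf^\pm(\partial M)$. Then $\beta$ is a geodesic segment.
\end{corollary}

\begin{proof}
Let $s$ be the signed distance to the geodesic through the endpoints of $\beta$. By \eqref{star}, neither $s$ nor $-s$ has a positive maximum on $\beta$.
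\end{proof}

This covers the immersed boundary curves of \cite[Theorem 1]{PST} as well. If $M\cup\gamma$ is a continuous surface with boundary, apply the corollary to small half-disc neighborhoods of the points of $\gamma$.

To construct examples, we minimize area between two families of barriers. Let $\Per$ denote perimeter in the metric $e^h\langle\,,\rangle$, whose area element is $e^h$ times that of the product metric. We use three standard facts, valid in any Riemannian three-manifold; see \cite[\S\S34, 37]{Si} and \cite{Ma}.
\begin{itemize}
\item Among the sets that agree with a given set of locally finite perimeter outside a compact ball, there is one of least perimeter in a larger ball.
\item A sequence of sets minimizing perimeter in open sets that exhaust the manifold subconverges in $L^1_{\rm loc}$ to a set minimizing perimeter in every relatively compact open set.
\item After modification on a null set, such a minimizer is an open set whose boundary is a smooth properly embedded minimal surface, and it lies locally on one side of this surface.
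\end{itemize}

\begin{lemma}\label{separate}
Let $A^+,A^-\subset\Hi\times\R$ be disjoint sets, each of which is a union of barriers. Let $K^\pm\subset A^\pm$ be nonempty, open and connected. Then there is a connected, complete, properly embedded translator that is disjoint from $K^+\cup K^-$ and meets every path from $K^+$ to $K^-$.
\end{lemma}

\begin{proof}
Barriers are open, so $A^+$ is the union of a sequence of barriers $R_1,R_2,\dots$. Let $\mathcal B_j$ be closed balls exhausting $\Hi\times\R$. Let $E_j$ minimize perimeter among the sets that agree with $R_1\cup\dots\cup R_j$ outside $\mathcal B_j$.

Let $E$ be $E_j$ or its complement, and let $R$ be a barrier with $R\setminus E\subset\mathcal B_j$. We claim that $R\setminus E$ is a null set. Let $X=e^h\nabla F/|\nabla F|$, with $F$ as in \eqref{R}. By \eqref{T} and Lemma~\ref{barrier}, $\dv X>0$ on $R$. On $\partial R$, the field $X$ is $e^h$ times the inner unit normal. Let $\partial^*E$ be the reduced boundary of $E$, and let $E^{(0)}$ be the set of points where $E$ has density zero. The divergence theorem and the formulas for the reduced boundaries of $R\setminus E$ and $E\cup R$ \cite[Theorem 16.3]{Ma} give
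\[
\int_{R\setminus E}\dv X\le\int_{R\cap\partial^*E}e^h-\int_{E^{(0)}\cap\partial R}e^h\le\Per(E)-\Per(E\cup R)\le0.
\]
Here the integrals refer to the product metric, and the perimeters are computed in a larger ball. This proves the claim.

Thus, up to null sets, $E_j$ contains $R_1,\dots,R_j$ and misses $A^-$. Passing to the limit, we obtain a minimizing open set that contains $A^+$ and misses $A^-$. Its boundary $\Sigma$ is a properly embedded translator, without boundary and disjoint from $A^+\cup A^-$.

A path from $K^+$ to $K^-$ transverse to $\Sigma$ crosses $\Sigma$ an odd number of times. So it crosses some component $M$ of $\Sigma$ an odd number of times. Since $\Hi\times\R$ is simply connected, the endpoints of the path lie in different components of the complement of $M$. As $K^+$ and $K^-$ are connected, $M$ separates them.
\end{proof}

We now show that the horizontal slices of a translator can follow any continuous motion of a geodesic, if the motion is slowed down enough.

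\begin{theorem}\label{path}
Let $(\gamma_t)_{t\in\R}$ be a family of complete geodesics of $\Hi$ whose endpoints depend continuously on $t$. There is a connected, complete, properly embedded translator $M$ with
\[
\pinf^\pm M=\Big\{x\in\Hi:\liminf_{t\to\pm\infty}d(x,\gamma_t)=0\Big\}.
\]
\end{theorem}

\begin{proof}
Let $s_t$ be a signed distance to $\gamma_t$, chosen continuously in $t$, and let $P_t^\pm=\{\pm s_t>0\}$. Put $\delta(t)=1/(1+|t|)$, $\rho(t)=d(o,\gamma_t)+2+|t|$, and
\[
S^\pm=\{(x,t):\pm s_t(x)>\delta(t),\ r(x)<\rho(t)\}.
\]
In the disc model, each horizontal slice of $S^\pm$ is the nonempty intersection of a round disc with one side of a circle or line, so it is connected. Since $S^\pm$ is open, it is connected.

\begin{claim}
There are an increasing diffeomorphism $T:\R\to\R$ and disjoint unions of barriers $A^+$, $A^-$ such that
\[
K^\pm:=\{(x,T(t)):(x,t)\in S^\pm\}\subset A^\pm.
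\]
\end{claim}

\begin{proof}
Let $(x_0,t_0)\in\overline{S^\pm}$. Choose a half-plane $P\subset P^\pm_{t_0}$ that contains $x_0$ and has positive distance from $\gamma_{t_0}$. There is $\theta\in(0,1)$ such that $P\subset P_t^\pm$ whenever $|t-t_0|<2\theta$. By Lemma~\ref{escape}(i), there are a barrier $R$ over $P$, an open neighborhood $O$ of $x_0$ and $\Lambda>0$ such that
\[
O\times\{0\}\subset R\subset\{|h-r|\le\Lambda\}.
\]

For each sign and each $i\in\mathbb Z$, cover the compact set $\overline{S^\pm}\cap\{i\le t\le i+1\}$ by finitely many of the sets $O\times(t_0-\theta,t_0+\theta)$, with $t_0\in[i,i+1]$. Choose $T$ smooth with $T'\ge1$, and with $T'\ge\Lambda/\theta$ on $[t_0-2,t_0+2]$ for each of the selected sets. This is possible because these intervals form a locally finite family.

Let $\sigma=T^{-1}$, and let $A^\pm$ be the union of all barriers contained in
\[
U^\pm=\{(y,h):y\in P^\pm_{\sigma(h-r(y))}\}.
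\]
The sets $U^+$ and $U^-$ are disjoint, hence so are $A^+$ and $A^-$.

Let $(x,t)\in S^\pm$ belong to the selected set $O\times(t_0-\theta,t_0+\theta)$. The vertical translate $R'$ of $R$ by $T(t)$ contains $(x,T(t))$. Every $(y,h)\in R'$ satisfies $|h-r(y)-T(t)|\le\Lambda$, so $|\sigma(h-r(y))-t|\le\theta$. Hence $y\in P\subset P^\pm_{\sigma(h-r(y))}$. This shows that $R'\subset U^\pm$, and so $(x,T(t))\in A^\pm$.
\end{proof}

Let $M$ be the translator given by Lemma~\ref{separate}. Suppose that $(x_j,T(t_j))\in M$, with $x_j\to x\in\Hi$ and $t_j\to\pm\infty$. For large $j$ we have $r(x_j)<\rho(t_j)$. Since $M$ misses $K^+\cup K^-$, it follows that $d(x_j,\gamma_{t_j})\le\delta(t_j)\to0$. This proves one inclusion.

Conversely, suppose that $y_j\in\gamma_{t_j}$, with $y_j\to x\in\Hi$ and $t_j\to\pm\infty$. Consider the horizontal geodesic segment at height $T(t_j)$ that is centered at $y_j$, is orthogonal to $\gamma_{t_j}$ and has length $4\delta(t_j)$. For large $j$ it joins $K^+$ to $K^-$, so it meets $M$. Hence $x\in\pinf^\pm M$.
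\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainh}]
Given an open convex set $\Omega$, we construct a continuous family $(\gamma_t)_{t\ge1}$ whose set of limit points as $t\to\infty$ is $\Hi\setminus\Omega$. If $\Omega=\Hi$, let $\gamma_t$ leave every compact set. Otherwise choose points $x_j\notin\Omega$ that accumulate at every point of $\Hi\setminus\Omega$. By convexity, there are half-planes $P_j$ with $x_j\in\partial P_j$ and $\overline{P_j}\cap\Omega=\emptyset$. Set $\gamma_j=\partial P_j$.

For $j\le t\le j+1$, move the geodesic in three steps. First push it into $P_j$ until its distance from $o$ is at least $j$. Next move it, keeping this distance at least $j$, to a geodesic contained in $P_{j+1}$. This is possible because the geodesics at distance at least $j$ from $o$ are parametrized by their points nearest to $o$, which fill the path-connected set $\{r\ge j\}$. Finally move it to $\partial P_{j+1}$ within $\overline{P_{j+1}}$.

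Each of these geodesics misses either $\Omega$ or the disc $\{r<j\}$, and $x_j\in\gamma_j$. So the set of limit points is $\Hi\setminus\Omega$.

Use this construction with $\Omega^+$ for $t\ge1$, and with $\Omega^-$ and reversed time for $t\le-1$. Join the two families continuously over $[-1,1]$ and apply Theorem~\ref{path}.
\end{proof}

\end{document}
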